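\documentclass[12pt]{article}
\usepackage{a4wide,amsmath}
\numberwithin{equation}{section}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\dm}{\delta m}
\newcommand{\epsp}{\epsilon^\prime}
\newcommand{\Om}{\Omega_{\rm IB}^{\rm S}}
\newcommand{\tr}[1]{\langle #1 \rangle}
\newcommand{\real}{{\rm Re}\,}
\newcommand{\imag}{{\rm Im}\,}

\begin{document}

\title{\bf Strong Isospin Breaking in $K\to\pi\pi$ Decays\\
from the Pion Mass Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We relate the strong isospin violating correction $\Om$ to $\epsp$ to the QCD
part of the $\pi^+-\pi^0$ mass difference, that is, to the two-flavour coupling
$\ell_7$. In the tree approximation to the large-$N_c$ effective theory, the
whole dependence of $\Om$ on the $U(1)$ anomaly is carried by $\ell_7$, to all
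orders in $m_s$ and for any $\eta'$ mass. At one loop in chiral perturbation
theory, the relation removes the coupling $L_7$ and reduces the matching-scale
ambiguity by a factor of seven. These two sources dominate the present
uncertainty. The remainder is estimated at leading order in $1/N_c$; it vanishes
identically in the linear sigma model. With the lattice value of $\ell_7$ we
obtain $\Om=(8.1\pm3.9\pm4.4)\cdot10^{-2}$. The first error corresponds to that
of the current value $(15.9\pm8.2)\cdot10^{-2}$. The second is an additional
allowance for nonet breaking and higher chiral orders. The competing nonet
estimate $(35\pm7)\cdot10^{-2}$ rests on a pole model that overestimates the
strong pion mass difference by a factor of three. Including electromagnetism,
$\Omega_{\rm eff}=(3.2\pm5.2\pm4.4)\cdot10^{-2}$.
\end{abstract}

\newpage
\tableofcontents

\section{Introduction}
\label{sec:intro}

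A Standard Model prediction for $\epsp/\epsilon$ requires control of isospin
violation. The mass difference $m_d-m_u$ lets the gluonic penguin operators feed
the $I=2$ amplitude, and the $\Delta I=1/2$ rule turns this small admixture into
a correction of ten percent or more.

The first estimates were based on $\pi^0-\eta-\eta'$ mixing \cite{early}. Further
contributions of the same chiral order were studied in Refs.~\cite{emnp,gvwm}.
The complete next-to-leading-order (NLO) calculation in chiral perturbation
theory (CHPT), including electromagnetism, is due to Cirigliano, Ecker, Neufeld
and Pich \cite{cenp}. For the strong part $\Om\equiv\Omega_{\rm IB}|_{\alpha=0}$
and for the total correction, its latest update \cite{cgpr} gives
\begin{equation}
\Om=(15.9\pm8.2)\cdot10^{-2}~,\qquad
\Omega_{\rm eff}=(11.0^{+9.0}_{-8.8})\cdot10^{-2}~.
\label{eq:old}
\end{equation}
The errors come mainly from the low-energy constant (LEC) $L_7$, which describes
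$\eta'$ exchange, and from the chiral scale $\nu_\chi$ at which large-$N_c$
estimates of the weak LECs are assumed to hold. Buras and G\'erard \cite{bg} keep
the $\eta'$ as an explicit field and find instead $\Om=(35\pm7)\cdot10^{-2}$. A
strategy for a direct lattice calculation has recently been formulated \cite{cl},
but to our knowledge no lattice value of $\Om$ exists yet.

In this paper we show that $\Om$ is largely fixed by a strong-interaction
quantity that has already been computed on the lattice \cite{frezzotti,bonanno}.
This is the coupling $\ell_7$ of two-flavour CHPT \cite{gl84}. The closest earlier
idea is that of Ref.~\cite{emnp}, where the cancellation between $L_7$ and $L_8$
in the $\pi^0-\eta$ mixing angle was pointed out and the angle was also extracted
from $K_{\ell3}$ decays. The mixing angle accounts for only one third of the
$\eta'$ contribution to $\Om$, the rest being hidden in a weak LEC. We find that
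$\ell_7$ accounts for all of it, and for most of the scale dependence of the loops
as well.

The relations of Secs.~\ref{sec:tree} and \ref{sec:nlo} are exact within the
frameworks stated there. The numerical result also needs an estimate of a
remainder. For this we use the large-$N_c$ and resonance approximations of
Refs.~\cite{cenp,cgpr}, so that our errors, like theirs, are estimates and not
bounds. The electromagnetic corrections are taken over from Ref.~\cite{cgpr}.

We fix the notation in Sec.~\ref{sec:general}. The relation between the decay
amplitude and the pion mass difference is derived at tree level in
Sec.~\ref{sec:tree} and at one loop in Sec.~\ref{sec:nlo}. The remainder is
evaluated in Sec.~\ref{sec:lecs}. Sec.~\ref{sec:num} contains the numerical
analysis. In Sec.~\ref{sec:pheno} we compare with the nonet estimate and turn to
$\epsp$, and we conclude in Sec.~\ref{sec:concl}. Two appendices deal with
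resonance exchange and with the linear sigma model.

\section{Strong isospin violation in CHPT}
\label{sec:general}

We set $\alpha=0$ until Sec.~\ref{sec:pheno} and use the abbreviations
\begin{equation}
\dm=m_d-m_u~,\quad \widehat m=\tfrac12(m_u+m_d)~,\quad
\Delta_{K\pi}=M_K^2-M_\pi^2~,\quad L_{78}=3L_7+L_8^r~.
\end{equation}

\subsection{Decay amplitudes}

We follow the conventions of Ref.~\cite{cenp}. The octet weak Lagrangian is
\begin{equation}
\cL_{\rm weak}=G_8F^4\tr{\lambda L_\mu L^\mu}+G_8F^2\sum_iN_iO_i^8+{\rm h.c.}~,
\qquad L_\mu=iU^\dagger\partial_\mu U~,
\label{eq:Lweak}
\end{equation}
with $\lambda=(\lambda_6-i\lambda_7)/2$. The only NLO monomial needed explicitly
is $O_{13}^8=\tr{\lambda\chi_-^U}\tr{\chi_-^U}$, where
$\chi_-^U=U^\dagger\chi-\chi^\dagger U$. The octet amplitude in the isospin limit
and the $\Delta I=3/2$ amplitude induced at first order in $\dm$ are
\begin{align}
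\cA_{1/2}&=\sqrt2\,G_8F_\pi\Delta_{K\pi}
 \left[1+\Delta_L\cA^{(8)}+\Delta_C\cA^{(8)}\right]~,\nonumber\\
\cA_{3/2}&=\frac{4\,\varepsilon^{(2)}}{3\sqrt3}\,G_8F_\pi\Delta_{K\pi}
 \left[1+\Delta_L\cA^{(\varepsilon)}+\Delta_C\cA^{(\varepsilon)}\right]~,
 \qquad \varepsilon^{(2)}=\frac{\sqrt3}{4}\frac{\dm}{m_s-\widehat m}~.
\label{eq:amps}
\end{align}
The subscripts $L$ and $C$ label loop and local corrections. To this accuracy the
octet contributions to $K^0\to\pi^+\pi^-$ and $K^+\to\pi^+\pi^0$ are
$\cA_{+-}=\cA_{1/2}$ and $\cA_{+0}=\frac32\cA_{3/2}$. In terms of the CP-odd parts
of the isospin amplitudes,
\begin{equation}
\Om=\frac1\omega\,\frac{\imag A_2}{\imag A_0}~,\qquad
\Omega_{\rm LO}=\frac{2\sqrt2\,\varepsilon^{(2)}}{3\sqrt3\,\omega}~,
\label{eq:Omdef}
\end{equation}
where $\omega=\real A_2/\real A_0$ and $\Omega_{\rm LO}$ is the leading-order (LO)
value of $\Om$.

\subsection{The pion mass difference}

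In QCD the splitting $\Delta_\pi=M_{\pi^+}^2-M_{\pi^0}^2$ is of second order in
$\dm$. For $\widehat m\to0$ it defines the scale independent coupling $\ell_7$
\cite{gl84}:
\begin{equation}
\Delta_\pi=\frac{2\bar B^2\,\dm^2}{\bar F^2}\,\ell_7~.
\label{eq:l7def}
\end{equation}
Here $\bar F,\bar B$ are the LO couplings of the two-flavour theory at physical
$m_s$, while $F,B_0$ refer to the three-flavour chiral limit. It is convenient to
introduce the ratio
\begin{equation}
r=\frac{8\bar Bm_s}{\bar F^2}\,\ell_7~,
\label{eq:rdef}
\end{equation}
which equals one at LO in the three-flavour expansion.

\subsection{Effective Lagrangian with the $\eta'$}

At large $N_c$ the field $U$ takes values in $U(3)$, and the effective Lagrangian
is \cite{largeN}
\begin{equation}
\cL=\cL_{\rm S}[U,\chi]+\cL_{\rm W}[U,\chi,\lambda]-\frac{\tau}{2}\,\psi^2~,
\qquad \psi=-i\log\det U~.
\label{eq:LU3}
\end{equation}
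The topological susceptibility $\tau$ of the pure gauge theory sets the $\eta'$
mass. The strong and weak parts $\cL_{\rm S}$ and $\cL_{\rm W}$ are sums of single
flavour traces. We allow terms of any chiral order with arbitrary coefficients.
The single-trace form of $\cL_{\rm W}$ expresses nonet symmetry. It holds at
leading order in $1/N_c$ for the penguin operators $Q_4$ and $Q_6$, whose
colour-singlet bilinears have the flavour structure $\sum_q(\bar sq)(\bar qd)$.

\section{Amplitudes at tree level [all orders in $m_s$ and $1/\tau$]}
\label{sec:tree}

We now show that the tree amplitudes of the Lagrangian (\ref{eq:LU3}) obey
\begin{equation}
\frac{\cA_{+0}}{\cA_{+-}}=\frac{\sqrt2\,\Delta_\pi}{b\,\dm}
+\mbox{terms independent of }\tau~,\qquad
b=\frac12\frac{\partial M_\pi^2}{\partial\widehat m}~,
\label{eq:theorem}
\end{equation}
to first order in $\dm$, for any $\widehat m$, $m_s$ and $\tau>0$. The overall sign
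refers to the phase convention of Eq.~(\ref{eq:amps}).

\subsection{The neutral pion}

Take $U=\exp[i\,{\rm diag}(\phi_u,\phi_d,\phi_s)]$. A single trace cannot couple
different $\phi_q$, so the quadratic action in momentum space is
\begin{equation}
\frac12\sum_q D(p^2,m_q)\,\phi_q^2-\frac\tau2\,(\phi_u+\phi_d+\phi_s)^2~.
\end{equation}
The function $D(p^2,m)=\frac12F^2(p^2-2B_0m)+\dots$ does not depend on $\tau$, and
$D(M_\pi^2,\widehat m)=0$. We denote its derivatives at that point by $D_p$, $D_m$
and $D_{mm}$, so that $b=-D_m/(2D_p)$. The flavour components of the $\pi^0$,
\begin{equation}
c_u=\frac{1+\theta}{\sqrt2}~,\qquad c_d=\frac{-1+\theta}{\sqrt2}~,\qquad c_s~,
\label{eq:cq}
\end{equation}
with $\theta$ and $c_s$ of order $\dm$, solve the three equations
\begin{equation}
D(M_{\pi^0}^2,m_q)\,c_q=\tau\,(\sqrt2\,\theta+c_s)\qquad(q=u,d,s)~.
\label{eq:eom}
\end{equation}
At first order in $\dm$, the equation for $q=u$ fixes the right-hand side to be
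$-D_m\dm/(2\sqrt2)$, whatever the value of $\tau$. Therefore
\begin{equation}
c_s=-\frac{D_m\,\dm}{2\sqrt2\,D(M_\pi^2,m_s)}~,\qquad
\theta=-\frac{D_m\,\dm}{4\tau}-\frac{c_s}{\sqrt2}~,
\label{eq:theta}
\end{equation}
and only $\theta$ depends on the anomaly. At second order, the difference of the
equations for $u$ and $d$ reads
\begin{equation}
2D_p\,(M_{\pi^0}^2-M_\pi^2)+\tfrac14D_{mm}\,\dm^2-D_m\,\dm\,\theta=0~.
\end{equation}
Since the charged pion mass does not involve $\tau$, this gives
\begin{equation}
\Delta_\pi=b\,\dm\,\theta+\dm^2\times(\mbox{a term independent of $\tau$ and
$m_s$})~.
\label{eq:Dpi}
\end{equation}

\subsection{The decay amplitude}

The amplitude is linear in the wave function of the $\pi^0$,
$\cA_{+0}=\sum_qc_qT_q$. Here $T_q$ is the amputated amplitude for
$K^+\to\pi^+\phi_q$, with $\phi_q$ normalized like a pion field of the isospin
limit.

Parity forbids strong vertices with three mesons. The only tree graphs are
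therefore the weak three-meson vertex and a strong four-meson vertex attached to a
neutral-kaon tadpole. Neither has an internal $\phi_q$ line, and $\psi^2$ is
exactly quadratic in the fields. Hence the $T_q$ are independent of $\tau$.

In $T_u$, $T_d$ and $\cA_{+-}$ the strange flavour index has to connect $\lambda$
with the kaon. Each of these amplitudes then receives exactly one term of the form
$\tr{\lambda K\pi\pi}$, and the three terms differ only in their light flavour
labels. For $\dm=0$ they are equal: $T_u=T_d=\cA_{+-}\equiv T$. It follows that
\begin{equation}
\frac{\cA_{+0}}{\cA_{+-}}=\sqrt2\,\theta+\frac{T_u-T_d}{\sqrt2\,T}
+c_s\,\frac{T_s}{T}~.
\label{eq:ratio}
\end{equation}
The last two terms do not depend on $\tau$. Eliminating $\theta$ with
Eq.~(\ref{eq:Dpi}) establishes Eq.~(\ref{eq:theorem}).

\subsection{Structure of the remainder}

For $\widehat m\to0$, Eqs.~(\ref{eq:l7def}) and (\ref{eq:theorem}) combine to
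\begin{equation}
\frac{\cA_{+0}}{\cA_{+-}}=\frac{2\sqrt2\,\bar B\,\dm}{\bar F^2}\,
\big[\,\ell_7+\ell_W(m_s)\,\big]~,
\label{eq:LET}
\end{equation}
with $\ell_W$ independent of $\tau$. Unlike $\ell_7$, the remainder $\ell_W$ has no
pole in $m_s$ either. To see this, remove the weak mass term by the usual field
redefinition \cite{bernard}. The cubic vertex of $\tr{\lambda L_\mu L^\mu}$ is
proportional to $p_1^2-p_3^2$, where $1$ and $3$ are the two mesons adjacent to
$\lambda$ in the trace. These are the kaon and a pion for $T_u$ and $T_d$, and the
two pions for $T_s$. Thus $T_u-T_d$ and $T_s$ vanish at $\cO(p^2)$, and
\begin{equation}
T=\cO(m_s)~,\quad T_u-T_d=\cO(m_s\,\dm)~,\quad T_s=\cO(m_s^2)~,\quad
c_s=\cO(\dm/m_s)~.
\end{equation}
By Eq.~(\ref{eq:ratio}), $\ell_W$ is finite for $m_s\to0$. The terms in $1/m_s$ and
$1/\tau$ produced by $\eta$ and $\eta'$ exchange are entirely contained in
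$\ell_7$.

\section{Amplitudes at next-to-leading order [$\cO(G_8\,\dm\,p^2)$]}
\label{sec:nlo}

Chiral loops are essential in $K\to\pi\pi$. We therefore return to $SU(3)$ CHPT
and derive the one-loop counterpart of Eq.~(\ref{eq:LET}). No use is made of the
$1/N_c$ expansion in this section.

\subsection{Local amplitudes}

The local terms in Eq.~(\ref{eq:amps}) are given in Sec.~4.4 of Ref.~\cite{cenp}.
Omitting the superscript $r$ on the $N_i$, they read
\begin{align}
\Delta_C\cA^{(8)}={}&\widetilde\Delta_C
+\frac{2M_K^2}{F^2}\,(N_5-2N_7+2N_8+N_9)\nonumber\\
&+\frac{2M_\pi^2}{F^2}\,(2N_5+4N_7+N_8-2N_{10}-4N_{11}-2N_{12})~,\nonumber\\
\Delta_C\cA^{(\varepsilon)}={}&\widetilde\Delta_C
-\frac{32\Delta_{K\pi}}{F^2}\,L_{78}\nonumber\\
&-\frac{2M_K^2}{F^2}\,(N_5+6N_6-2N_8-N_9-4N_{10}-8N_{12}-12N_{13})\nonumber\\
&+\frac{2M_\pi^2}{F^2}\,(2N_5+6N_6+N_8-2N_{10}-10N_{12}-12N_{13})~,
\end{align}
with a common term $\widetilde\Delta_C$ that depends on $L_4$ and $L_5$. We write
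their difference as
\begin{equation}
\Delta_C\cA^{(\varepsilon)}-\Delta_C\cA^{(8)}
=-\frac{96\Delta_{K\pi}}{F^2}\,L_{78}+\cR~,\qquad
\cR=\frac{\Delta_{K\pi}\,\cN+M_\pi^2\,\cN'}{F^2}~,
\label{eq:diff}
\end{equation}
where
\begin{align}
\cN&=64L_{78}-4N_5-12N_6+4N_7+8N_{10}+16N_{12}+24N_{13}~,\nonumber\\
\cN'&=-4N_5-4N_7+8N_{10}+8N_{11}~.
\label{eq:Ndef}
\end{align}
The coefficient $96$ is the one required by Eq.~(\ref{eq:LET}), as the next step
shows.

\subsection{Elimination of $L_{78}$}

The one-loop relations between the two- and three-flavour couplings are
\cite{gl85,ghis}
\begin{align}
\bar F&=F\left[1+x\left(8L_4^r-\tfrac12\,t_K\right)\right]~,\qquad
\bar F^2\bar B=F^2B_0\left[1+x\left(32L_6^r-t_K-\tfrac29\,t_\eta\right)\right]~,
\nonumber\\
\ell_7&=\frac1{8x}+4(L_4^r-L_6^r)-12L_{78}
+\tfrac14\,t_K+\tfrac5{18}\,t_\eta+\frac1{4(4\pi)^2}~,
\label{eq:match}
\end{align}
with
\begin{equation}
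x=\frac{\bar M_K^2}{F^2}~,\qquad
t_P=\frac1{(4\pi)^2}\log\frac{\bar M_P^2}{\nu_\chi^2}~,\qquad
\bar M_K^2=\tfrac34\bar M_\eta^2=B_0m_s~.
\end{equation}
Both $L_4$ and $L_6$ drop out of the ratio (\ref{eq:rdef}):
\begin{equation}
r=1-96\,x\,L_{78}+\Delta_Lr~,\qquad
\Delta_Lr=x\left[3t_K+2t_\eta+\frac2{(4\pi)^2}\right]~.
\label{eq:r}
\end{equation}
Inserting this into Eq.~(\ref{eq:diff}), we arrive at the NLO identity
\begin{equation}
\Delta_C\cA^{(\varepsilon)}=\Delta_C\cA^{(8)}
+\frac{\Delta_{K\pi}}{\bar M_K^2}\,\big(r-1-\Delta_Lr\big)+\cR~.
\label{eq:main}
\end{equation}
It holds for every $(8_L,1_R)$ operator, and separately for the CP-even and CP-odd
amplitudes. Without loops and for $M_\pi=0$ it reproduces Eq.~(\ref{eq:LET}), with
$\ell_W(0)=\cN/8$.

\subsection{Scale dependence}

The divergent parts of the loop amplitudes are listed in App.~B of
Ref.~\cite{cenp}. In units of the usual pole term $\Lambda(\nu_\chi)/F^2$, they are
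$(64M_K^2-27M_\pi^2)/6$ for $\Delta_L\cA^{(\varepsilon)}$ and
$(-27M_K^2+103M_\pi^2)/18$ for $\Delta_L\cA^{(8)}$. The difference,
\begin{equation}
\frac{73}{6}\,\Delta_{K\pi}+\frac{35}{18}\,M_\pi^2~,
\end{equation}
has to be cancelled by the right-hand side of Eq.~(\ref{eq:diff}). The coupling
$L_8$ has the divergence $\frac5{48}\Lambda$ and $L_7$ is finite, so the term with
$L_{78}$ cancels $10\,\Delta_{K\pi}$. What is left determines the running of the
remainder:
\begin{equation}
\nu_\chi\frac{d\cN}{d\nu_\chi}=\frac{13}{6}\,\frac1{(4\pi)^2}~,\qquad
\nu_\chi\frac{d\cN'}{d\nu_\chi}=\frac{35}{18}\,\frac1{(4\pi)^2}~.
\label{eq:running}
\end{equation}
The combination of LECs that has to be estimated now runs with the coefficient
$13/6$ instead of $73/6$. It matters correspondingly less at which scale a
large-$N_c$ estimate is applied.

\section{LECs at leading order in $1/N_c$}
\label{sec:lecs}

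\subsection{Exchange of the $\eta'$}

According to Sec.~\ref{sec:tree}, $\eta'$ exchange must cancel in $\cN$. We verify
this directly and allow at the same time for a violation of nonet symmetry. To
this end we add the term $\frac23\kappa\,G_8F^4\tr{\lambda L_\mu}\tr{L^\mu}$, with
$\kappa=\cO(1/N_c)$, to the LO weak Lagrangian.

With $U=e^{i\psi/3}\widehat U$, the LO strong Lagrangian contains
$-\frac\tau2\psi^2-\frac{i}{12}F^2\psi\tr{\chi_-^U}$. Integrating out $\psi$ gives
the familiar results
\begin{equation}
L_7=-\frac{F^4}{288\,\tau}~,\qquad \psi=\frac{24iL_7}{F^2}\,\tr{\chi_-^U}~.
\end{equation}
Since $L_\mu=\widehat L_\mu-\partial_\mu\psi/3$, the weak term linear in $\psi$ is
$-\frac23(1+\kappa)G_8F^4\,\partial^\mu\psi\,\tr{\lambda\widehat L_\mu}$. We
integrate by parts and use the equation of motion
$\tr{\lambda\,\partial^\mu\widehat L_\mu}=\frac i2\tr{\lambda\chi_-^U}$. The result
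is a contribution to a single coupling of $\cO(p^4)$:
\begin{equation}
N_{13}^{\eta'}=-8(1+\kappa)L_7\qquad\Longrightarrow\qquad
\cN^{\eta'}=-192\,\kappa\,L_7~,\qquad \cN'^{\,\eta'}=0~.
\label{eq:kappa}
\end{equation}
For $\kappa=0$ the remainder is free of $L_7$. Of the total contribution
$-288L_7\Delta_{K\pi}/F^2$ to $\Delta_C\cA^{(\varepsilon)}$, one third comes from
$\pi^0-\eta$ mixing and two thirds from $N_{13}$.

\subsection{The operator $Q_6$}

The CP-odd octet amplitude is dominated by $Q_6$. Factorization expresses its
couplings through the dimensionless strong LECs $X_i$ of $\cO(p^6)$ \cite{bce}.
From Secs.~5.1 and 5.2 of Ref.~\cite{cenp}, $N_i=-n_i/(16L_5)$ with
\begin{align}
n_5&=-16X_{14}+32X_{17}-24X_{38}-4X_{91}~,\nonumber\\
n_6&=-32X_{17}-32X_{18}+32X_{37}+16X_{38}~,\nonumber\\
n_7&=-32X_{16}-16X_{17}+8X_{38}~,\nonumber\\
n_{10}&=-48X_{19}-8X_{38}-2X_{91}-4X_{94}~,\\
n_{11}&=-32X_{20}+4X_{94}~,\nonumber\\
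n_{12}&=128L_8^2+16X_{12}-16X_{31}+8X_{38}-2X_{91}-4X_{94}~,\nonumber\\
n_{13}&=256L_7L_8-\tfrac{32}3X_{12}-16X_{33}+16X_{37}+\tfrac43X_{91}+4X_{94}~.
\nonumber
\end{align}
In the combinations (\ref{eq:Ndef}) the couplings $X_{12}$, $X_{37}$, $X_{38}$,
$X_{91}$ and $X_{94}$ cancel:
\begin{equation}
\cN=64L_{78}\left(1-\frac{2L_8}{L_5}\right)-\frac{4Y}{L_5}~,\qquad
\cN'=-\frac{4Y'}{L_5}~,
\label{eq:N6}
\end{equation}
\begin{align}
Y&=X_{14}-2X_{16}+3X_{17}+6X_{18}-6X_{19}-4X_{31}-6X_{33}~,\nonumber\\
Y'&=X_{14}+2X_{16}-X_{17}-6X_{19}-4X_{20}~.
\label{eq:Y}
\end{align}
By Eq.~(\ref{eq:kappa}), the explicit $L_7$ in Eq.~(\ref{eq:N6}) is cancelled by
$\eta'$ exchange in the $X_i$ \cite{kaiser}. We may therefore replace $L_{78}$ by
$L_8$ and keep only scalar and pseudoscalar resonance exchange in $Y$ and $Y'$.

We show in App.~\ref{app:res} that the couplings linear in the resonance fields
give $Y=Y'=0$, for arbitrary masses and coupling strengths. As in
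Ref.~\cite{cenp}, we also include the coupling $e_m^S$ that splits the scalar
nonet. With $c_d=c_m=F/2$ for the scalar couplings, the remainder is
\begin{equation}
\cR=\frac{64\,\Delta_{K\pi}}{F^2}\,L_8\left(1-\frac{2L_8}{L_5}\right)
+16\,e_m^S\,\frac{M_K^2}{M_S^2}~.
\label{eq:R}
\end{equation}
The first term is proportional to the small combination $2L_8-L_5$. It cannot
exceed $8L_5\Delta_{K\pi}/F^2\simeq0.26$ for any $L_8$.

Two further cases indicate that the remainder is generally small.
\begin{itemize}
\item In the linear sigma model, which has other scalar couplings and cubic
self-interactions, the remainder in Eq.~(\ref{eq:theorem}) vanishes for all quark
masses (App.~\ref{app:lsm}).
\item For $Q_4$, factorization gives $N_5=-2L_5$, $N_6=4L_5$, $N_7=2L_5$
\cite{cenp}. Together with Eq.~(\ref{eq:kappa}), this yields $\cN=32(2L_8-L_5)$ and
$\cN'=0$.
\end{itemize}

\section{Numerical results}
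\label{sec:num}

\subsection{Input}

We use $F=F_\pi=92.4$ MeV in the NLO terms, $M_K^2=0.2477$ GeV$^2$,
$M_\pi^2=0.0182$ GeV$^2$, $\bar M_K^2=M_K^2-M_\pi^2/2$ and $\nu_\chi=0.77$ GeV.
This gives
\begin{equation}
\frac{\Delta_{K\pi}}{F^2}=26.9~,\qquad
\frac{\Delta_{K\pi}}{\bar M_K^2}=0.962~,\qquad \Delta_Lr=-0.350~.
\end{equation}
With $\varepsilon^{(2)}=(1.137\pm0.045)\cdot10^{-2}$ \cite{cgpr} and
$1/\omega=22.2$, the LO value is $\Omega_{\rm LO}=13.7\cdot10^{-2}$. Tables 1 and 2
of Ref.~\cite{cenp} provide the loops and the CP-odd local term of the isospin
limit:
\begin{equation}
\Delta_L\cA^{(\varepsilon)}=-0.69-0.21\,i~,\qquad
\Delta_L\cA^{(8)}=0.27+0.47\,i~,\qquad \Delta_C\cA^{(8)}=0.17~.
\end{equation}
We assign an error $\pm0.10$ to the last number, which largely cancels in $\Om$.

The lattice result for $\ell_7$, extrapolated to the continuum and to the
two-flavour chiral limit, is \cite{bonanno}
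\begin{equation}
\ell_7=(2.79\pm0.61)\cdot10^{-3}~.
\label{eq:l7lat}
\end{equation}
It agrees with the earlier determination $(2.5\pm1.4)\cdot10^{-3}$
\cite{frezzotti}. From $m_s/\widehat m=27.4$, $F_\pi/\bar F=1.062$ and
$\bar\ell_3=3.1$ \cite{flag} we obtain $\bar Bm_s=0.256$ GeV$^2$ and
$\bar F=87.0$ MeV, so that
\begin{equation}
r=0.754\pm0.165~.
\end{equation}
Through Eq.~(\ref{eq:r}), this corresponds to
$L_{78}=(-0.04\pm0.06)\cdot10^{-3}$ at one loop.

For the remainder we take $L_5=(1.20\pm0.10)\cdot10^{-3}$ and
$L_8=(0.53\pm0.11)\cdot10^{-3}$ \cite{cgpr}. We identify the scalar nonet as in
Ref.~\cite{cenp}, with $M_S=1.48$ GeV. The current masses of the $a_0(1450)$ and
the $K_0^*(1430)$ \cite{pdg} give
$e_m^S=(M_{a_0}^2-M_{K_0^*}^2)/(4\Delta_{K\pi})=0.04\pm0.19$, whereas
Ref.~\cite{cenp} used $0.2$. We adopt $e_m^S=0.1\pm0.2$ and find
\begin{equation}
\cR=(0.11\pm0.16)+(0.18\pm0.36)=0.29\pm0.39~.
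\label{eq:Rnum}
\end{equation}
This range includes the value zero of the linear sigma model.

\subsection{Central value}

Following Sec.~8.1 of Ref.~\cite{cenp}, $\imag A_I$ is obtained by projecting the
CP-odd amplitude on the strong phase of the isospin conserving CP-even amplitude.
The tables quoted above give the directions $1.30+0.47\,i$ for $I=0$ and
$0.97-0.21\,i$ for $I=2$. In terms of
${\cal D}=1+\real\Delta_L\cA^{(\varepsilon)}+\Delta_C\cA^{(\varepsilon)}$,
\begin{equation}
\Om=\Omega_{\rm LO}\,
\frac{0.977\,{\cal D}+0.212\cdot0.21}{0.940\cdot1.44+0.340\cdot0.47}
=(8.87\,{\cal D}+0.40)\cdot10^{-2}~.
\label{eq:OmD}
\end{equation}

We first test this formula by evaluating it in the conventional way, without
$\ell_7$. We insert $L_7=(-0.32\pm0.10)\cdot10^{-3}$ \cite{cgpr} in
Eqs.~(\ref{eq:diff}) and (\ref{eq:N6}) and omit $\eta'$ exchange in the $X_i$. This
gives ${\cal D}=1.68$ and $\Om=15.3\cdot10^{-2}$. The errors from $L_7$ and from
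varying $\nu_\chi$ between $0.6$ and $1$ GeV add up to $8.0\cdot10^{-2}$. Both the
central value and the error in Eq.~(\ref{eq:old}) are thus closely reproduced.

Using Eq.~(\ref{eq:main}) instead, we find
\begin{equation}
{\cal D}=1-0.69+0.17+0.962\,(r-0.650)+\cR=0.87~.
\end{equation}
With the dependence on the two main inputs displayed, the result is
\begin{equation}
\Om=\left[\,8.1+2.3\,(10^3\ell_7-2.79)+8.9\,(\cR-0.29)\,\right]\cdot10^{-2}~.
\label{eq:linear}
\end{equation}

\subsection{Uncertainties}

\begin{table}[t]
\centering
\caption{Uncertainties of $\Om$ in units of $10^{-2}$. The conventional column
shows the two dominant entries as evaluated below Eq.~(\ref{eq:OmD}).}
\label{tab:err}
\vspace{0.3cm}
\begin{tabular}{|l|c|c|}
\hline
Source & Conventional & With $\ell_7$\\
\hline
$L_7$ & 6.3 & --\\
$\ell_7$ & -- & 1.4\\
$\nu_\chi$ & 4.9 & 0.7\\
$L_5$, $L_8$ & & 1.4\\
$e_m^S$ & & 3.2\\
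$\varepsilon^{(2)}$, $\Delta_C\cA^{(8)}$, $Q_{3,4,5}$ & & 0.9\\
\hline
Sum in quadrature & 8.0 & 3.9\\
\hline
Nonet breaking & & 2.9\\
Higher chiral orders & & 3.3\\
\hline
\end{tabular}
\end{table}

The error budget is collected in Table~\ref{tab:err}. Four entries need an
explanation.
\begin{itemize}
\item Raising $\nu_\chi$ to $1$ GeV changes $\Delta_L\cA^{(\varepsilon)}$ by
$-0.496$ and $0.962\,\Delta_Lr$ by $-0.445$. At fixed $\cR$ and
$\Delta_C\cA^{(8)}$, ${\cal D}$ moves by only $-0.05$, while $\Delta_L\cA^{(8)}$
moves by $+0.05$. The changes at $0.6$ GeV are nearly opposite.

\item The Wilson coefficients of the other gluonic penguins satisfy
$|y_{3,4,5}|\le0.06$ or so \cite{bbl}. This is to be compared with $0.78$ for the
total CP-odd coefficient of the octet coupling \cite{cgpr}. Since $\cR=-0.12$ for
$Q_4$, that operator shifts $\cR$ by about $0.03$. The operators $Q_3$ and $Q_5$
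act like $\kappa=\frac32(y_3-y_5)/0.78\simeq0.05$. We count both effects as errors.

\item The variation of $\nu_\chi$ cannot detect scale independent $1/N_c$
corrections such as $\kappa$. We take $\kappa=\pm1/3$ in Eq.~(\ref{eq:kappa}), with
$L_7=(L_{78}-L_8)/3=-0.19\cdot10^{-3}$. This gives $\pm0.33$ in $\cR$. With the
value of $L_7$ used in Ref.~\cite{cgpr}, the entry would be $1.7$ times larger.

\item The two-loop corrections to Eq.~(\ref{eq:match}) are known \cite{ghis} and
are not small. At our scale, their pure loop part is at least as large as the
leading term of $\ell_7$. Our $L_{78}$ is therefore an effective one-loop value and
need not agree with fits at $\cO(p^6)$. What matters for $\Om$ is the part of the
higher-order terms that is not common to $\ell_7$ and to the decay amplitude. Beyond
tree level this part is unknown, and we gauge it in two ways. Expanding the ratio
(\ref{eq:OmD}) strictly to NLO lowers $\Om$ by $2.2\cdot10^{-2}$. Using
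$L_{78}=-0.15\cdot10^{-3}$ from the Gell-Mann--Okubo relation \cite{cenp} raises it
by $2.5\cdot10^{-2}$. We add the two shifts in quadrature.
\end{itemize}
Altogether,
\begin{equation}
\Om=(8.1\pm3.9\pm4.4)\cdot10^{-2}~.
\label{eq:final}
\end{equation}
The first error covers the input parameters and the matching scale. It is the one
to be compared with $8.2$ in Eq.~(\ref{eq:old}). The second covers nonet breaking
and higher orders. These effects are present in the conventional evaluation as
well, but its error is already saturated by $L_7$ and $\nu_\chi$. The two errors
combine to $5.9\cdot10^{-2}$.

\section{Phenomenology}
\label{sec:pheno}

\subsection{Comparison with the nonet estimate}

The result of Ref.~\cite{bg} is based on the pole formula
\begin{equation}
\Om=\frac{4\,B_0\dm}{9\sqrt2\,\omega}\,{\cal P}~,\qquad
{\cal P}=\frac{(\cos\vartheta-\sqrt2\sin\vartheta)^2}{M_\eta^2-M_\pi^2}
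+\frac{(\sin\vartheta+\sqrt2\cos\vartheta)^2}{M_{\eta'}^2-M_\pi^2}~,
\end{equation}
where $\vartheta$ is the $\eta-\eta'$ mixing angle and
$B_0\dm=6.0\cdot10^{-3}$ GeV$^2$. In the same model, second-order perturbation
theory gives $\Delta_\pi=(B_0\dm)^2{\cal P}/3$. Therefore
\begin{equation}
\Om=\frac{2\sqrt2}{3\,\omega}\,\frac{\Delta_\pi}{B_0\dm}~,
\end{equation}
which is Eq.~(\ref{eq:theorem}) without remainder. The value
$(35\pm7)\cdot10^{-2}$ thus comes with a prediction for the strong pion mass
difference, and this prediction can be tested:
\begin{equation}
(M_{\pi^+}-M_{\pi^0})_{\rm QCD}=\left\{
\begin{array}{ll}
(0.36\pm0.07)~{\rm MeV} & \mbox{pole model}\\
(0.11\pm0.03)~{\rm MeV} & \mbox{Eqs.~(\ref{eq:l7def}) and (\ref{eq:l7lat})}\\
(0.06\pm0.06)~{\rm MeV} & \mbox{experiment minus QED.}
\end{array}\right.
\end{equation}
The second line uses $\bar B\dm=6.5\cdot10^{-3}$ GeV$^2$. The third is independent
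of the second. It is the measured splitting of $4.594$ MeV \cite{pdg} minus the
electromagnetic part $(4.534\pm0.060)$ MeV computed in Ref.~\cite{fjr}.

Pole dominance overestimates $\Delta_\pi$ by a factor of three. It omits scalar
exchange and chiral loops, which lower $\Delta_\pi$ and, as we have seen, lower the
decay amplitude along with it. With the lattice value of $\ell_7$ and $\ell_W=0$,
Eq.~(\ref{eq:LET}) gives $\Om=(10\pm2)\cdot10^{-2}$ at tree level, in agreement
with Eq.~(\ref{eq:final}). To retain $35\cdot10^{-2}$ one would need
$\cN\simeq0.056$, whereas Eq.~(\ref{eq:Rnum}) corresponds to $\cN=0.010\pm0.014$.
Once both are normalized to $\ell_7$, the octet and nonet descriptions agree.

\subsection{Isospin violation in $\epsp$}

The full correction to the gluonic penguin contribution to $\epsp$ is the factor
$1-\Omega_{\rm eff}$, with $\Omega_{\rm eff}=\Omega_{\rm IB}-\Delta_0-f_{5/2}$
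\cite{cenp}. If the electroweak penguins are included in $\imag A_0$, the
appropriate parameter is
$\widehat\Omega_{\rm eff}=\Omega_{\rm IB}-\Delta_0|_{\alpha=0}-f_{5/2}$. The
results of Ref.~\cite{cgpr} imply
\begin{equation}
\Omega_{\rm eff}-\Om=-4.9\cdot10^{-2}~,\qquad
\widehat\Omega_{\rm eff}-\Om=1.1\cdot10^{-2}~.
\end{equation}
To these mostly electromagnetic terms we attach an error of $3.5\cdot10^{-2}$. This
is the difference in quadrature of the errors quoted there for $\Omega_{\rm eff}$
with and without electromagnetism. We obtain
\begin{equation}
\Omega_{\rm eff}=(3.2\pm5.2\pm4.4)\cdot10^{-2}~,\qquad
\widehat\Omega_{\rm eff}=(9.2\pm5.2\pm4.4)\cdot10^{-2}~.
\label{eq:Oeff}
\end{equation}

To illustrate the effect, we use the formula of Ref.~\cite{bg} based on lattice
matrix elements,
\begin{equation}
\epsp/\epsilon=1.45\cdot10^{-4}\,
\big[\,20.0\,(1-\widehat\Omega_{\rm eff})-4.6\,\big]~.
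\end{equation}
It yields $19.7\cdot10^{-4}$, with a total error of $2.0\cdot10^{-4}$ from isospin
breaking. The corrections of Refs.~\cite{cgpr} and \cite{bg} lead to
$17.4\cdot10^{-4}$ and $13.9\cdot10^{-4}$, respectively. The other uncertainties of
this prediction, mainly those of the isospin conserving matrix elements, amount to
about $6\cdot10^{-4}$. It therefore remains compatible with the measured value
$(16.6\pm2.3)\cdot10^{-4}$ \cite{pdg}.

\section{Conclusions}
\label{sec:concl}

The mass difference $m_d-m_u$ gives the neutral pion an isoscalar component. This
one admixture both lowers the $\pi^0$ mass and allows the gluonic penguins to
contribute to $K^+\to\pi^+\pi^0$. We have used the first effect to determine the
second. Our results are:
\begin{enumerate}
\item At tree level in the large-$N_c$ effective theory, the anomaly enters the
isospin violating amplitude only through the strong pion mass difference,
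Eq.~(\ref{eq:theorem}). No expansion in $m_s$ or in $1/M_{\eta'}^2$ is involved. In
the linear sigma model the relation has no remainder.

\item At one loop the relation becomes Eq.~(\ref{eq:main}). The remainder is free
of $L_7$ in the nonet limit, and it runs with the coefficient $13/6$ instead of
$73/6$.

\item The lattice value of $\ell_7$ gives $\Om=(8.1\pm3.9\pm4.4)\cdot10^{-2}$. The
uncertainty from input parameters and matching scale falls from $8.2$ to $3.9$
percent for $\Om$, and from $9.0$ to $5.2$ percent for $\Omega_{\rm eff}$. After
adding our allowance for nonet breaking and higher orders, the totals are $5.9$ and
$6.8$ percent.

\item The large nonet estimate of $\Om$ is tied to a pion mass difference that
disagrees with two independent lattice determinations.
\end{enumerate}
Further progress requires a determination of the coupling $\cN$ beyond
factorization and a calculation of the decay amplitude at the next chiral order.

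\appendix

\section{Resonance exchange at $\cO(p^6)$}
\label{app:res}

We use the building blocks $u_\mu$, $\chi_\pm$, $\chi_{\pm\mu}$ of
Ref.~\cite{bce}, with $U=u^2$. The relevant monomials are
\begin{gather}
O_{14}=\tr{u_\mu u^\mu\chi_+^2}~,\quad O_{17}=\tr{\chi_+u_\mu\chi_+u^\mu}~,\quad
O_{19}=\tr{\chi_+^3}~,\nonumber\\
O_{20}=\tr{\chi_+^2}\tr{\chi_+}~,\quad O_{31}=\tr{\chi_+\chi_-^2}~,\quad
O_{33}=\tr{\chi_+\chi_-}\tr{\chi_-}~.
\end{gather}
The monomials $O_{16}$ and $O_{18}$ are not generated. Dots stand for terms that do
not enter $Y$ or $Y'$. The scalar and pseudoscalar nonets interact through
\cite{egpr,cenp}
\begin{equation}
\tr{SJ_S}+\tr{PJ_P}+e_m^S\tr{S^2\chi_+}~,\qquad
J_S=c_du_\mu u^\mu+c_m\chi_+~,\quad J_P=id_m\chi_-~.
\end{equation}
Their contributions to the $X_i$ have been studied in general in
Ref.~\cite{rcht}. We derive the few that are needed here. Integrating out the
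resonances gives
\begin{equation}
\cL_6=\frac{\tr{\nabla_\mu J_S\nabla^\mu J_S}}{2M_S^4}
+\frac{\tr{\nabla_\mu J_P\nabla^\mu J_P}}{2M_P^4}
+\frac{e_m^S\tr{J_S^2\chi_+}}{M_S^4}~.
\end{equation}
We reduce the derivative terms by partial integration, using
\begin{gather}
\nabla^\mu u_\mu=\tfrac i2\,\widehat\chi_-~,\qquad
\widehat\chi_-=\chi_--\tfrac13\tr{\chi_-}~,\qquad
\nabla_\mu\chi_\pm=\chi_{\pm\mu}+\tfrac i2\{\chi_\mp,u_\mu\}~,\nonumber\\
\nabla^2(u_\mu u^\mu)=2\nabla_\mu u_\nu\nabla^\mu u^\nu
+\{u^\nu,\nabla_\nu\nabla^\mu u_\mu\}+\cO(u^4)~.
\end{gather}
The two terms that contribute are
\begin{align}
\tr{\nabla_\mu(u_\nu u^\nu)\nabla^\mu\chi_+}&=
-\tfrac12\tr{\chi_+\widehat\chi_-^2}+\dots
=-\tfrac12O_{31}+\tfrac13O_{33}-\tfrac1{18}\tr{\chi_+}\tr{\chi_-}^2+\dots~,
\nonumber\\
\tr{\nabla_\mu\chi_-\nabla^\mu\chi_-}&=
\tfrac12(O_{14}+O_{17})+O_{31}-\tfrac13O_{33}+\dots
\label{eq:red}
\end{align}
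The Cayley--Hamilton identity gives
\begin{equation}
\tr{\chi_+}\tr{\chi_-}^2=-\tfrac23O_{19}+O_{20}-2O_{31}+2O_{33}+\dots
\end{equation}
By Eq.~(\ref{eq:Y}), this monomial contributes $4+8-12=0$ to $Y$ and $4-4=0$ to
$Y'$. The rest of the first line of Eq.~(\ref{eq:red}) contributes $2-2=0$ to $Y$,
and the second line $\frac12+\frac32-4+2=0$. Neither contributes to $Y'$.

Only the mass splitting term is left. It yields
$X_{14}=2c_dc_m\,e_m^SF^2/M_S^4$ and $X_{19}=c_m^2\,e_m^SF^2/M_S^4$, hence
\begin{equation}
Y=Y'=2c_m(c_d-3c_m)\,\frac{e_m^SF^2}{M_S^4}~.
\end{equation}
With $c_d=c_m=F/2$ and $L_5=c_dc_m/M_S^2$, one finds $-4Y/L_5=16\,e_m^SF^2/M_S^2$.
This is the second term of Eq.~(\ref{eq:R}).

\section{Exact solution in the linear sigma model}
\label{app:lsm}

The linear sigma model has long been used for the isospin conserving matrix element
of $Q_6$ \cite{mls}. We take its single-trace version,
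\begin{equation}
\cL=\tr{\partial_\mu\Sigma^\dagger\partial^\mu\Sigma}
-\frac g2\tr{(\Sigma^\dagger\Sigma-v_0^2)^2}+\tr{h(\Sigma+\Sigma^\dagger)}
-\frac\tau2(\arg\det\Sigma)^2~,
\end{equation}
with $h$ proportional to the quark mass matrix, and work at tree level. Write
$\Sigma=V+S+iP$ with $V={\rm diag}(v_u,v_d,w)$ and $v_{u,d}=v\mp d/2$. Apart from
the anomaly term, the pseudoscalar and scalar masses are
\begin{equation}
M_{ab}^2=g(v_a^2+v_b^2-v_av_b-v_0^2)~,\qquad
M_{S,ab}^2=g(v_a^2+v_b^2+v_av_b-v_0^2)~,
\end{equation}
where $v_s=w$.

The components (\ref{eq:cq}) of the $\pi^0$ now refer to the fields $P_{qq}$. The
equations of motion require $v_q(M_{\pi^0}^2-M_{qq}^2)c_q$ to be independent of
$q$. With $M_{ud}^2-M_{uu}^2=gv_dd$ and $M_{ud}^2-M_{dd}^2=-gv_ud$, this gives to
leading order in $d$
\begin{equation}
\Delta_\pi=gvd\,\theta~,\qquad c_s=-\frac{v^2d}{\sqrt2\,w(w^2-v^2)}~.
\label{eq:lsm1}
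\end{equation}
Note that $gvd=(M_{dd}^2-M_{uu}^2)/2=b\,\dm$.

The operator $Q_6$ is proportional to $(\Sigma^\dagger\Sigma)_{ds}$, with
parity-odd part $i[V,P]_{ds}+i[S,P]_{ds}$. The first term is proportional to the
divergence of an axial current and does not contribute. The matrix element of the
second factorizes into a one-meson matrix element of $P$ and a two-meson matrix
element of $S$.

The cubic vertices contain no derivatives. The matrix element of $S_{ab}$ between
mesons of masses $M$ and $M'$ is therefore a pure pole in the momentum transfer
$t$. Its residue follows from the vector Ward identity at $t=0$ and from
$h_a-h_b=(v_a-v_b)M_{S,ab}^2$. Up to a common factor, the matrix element equals
\begin{equation}
\frac{f_+\,(M^2-M'^2)}{(v_a-v_b)(M_{S,ab}^2-t)}~.
\end{equation}
The vector form factor is $f_+=c_u-c_s$ for $K^+\pi^0$, $f_+=1$ for $K^+\pi^+$ and
$f_+=c_u-c_d$ for $\pi^+\pi^0$. The mass differences factorize:
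\begin{gather}
M_{us}^2-M_{ud}^2=g(w-v_d)(w+d)~,\qquad
M_{S,us}^2-M_{ud}^2=g(w+v_d)(w-d)~,\nonumber\\
M_{S,ds}^2-M_{ud}^2=g(w+v_u)(w+d)~.
\end{gather}
In a common normalization, the amplitudes are then
\begin{align}
\cA_{+-}&=\frac1{w+v}-\frac{gv}{M_{S,ud}^2-M_K^2}~,\nonumber\\
\cA_{+0}&=\frac{(c_u-c_s)(w-v_d)(w+d)}{(w-v_u)(w+v_d)(w-d)}
+\frac{c_d-c_s}{w+v_u}-\frac{\sqrt2\,\Delta_\pi}{d\,(M_{S,ud}^2-M_K^2)}~.
\end{align}
To first order in $d$, the first two terms of $\cA_{+0}$ add up to
\begin{equation}
\frac1{w+v}\left[\sqrt2\,\theta-2c_s-\frac{\sqrt2\,v^2d}{w(w^2-v^2)}\right]
=\frac{\sqrt2\,\theta}{w+v}~,
\end{equation}
where Eq.~(\ref{eq:lsm1}) has been used. Together with the third term, this gives
\begin{equation}
\frac{\cA_{+0}}{\cA_{+-}}=\sqrt2\,\theta=\frac{\sqrt2\,\Delta_\pi}{b\,\dm}~.
\end{equation}
The remainder in Eq.~(\ref{eq:theorem}) vanishes for all $\widehat m$, $m_s$, $g$
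and $\tau$.

This solution also provides an independent check of Eq.~(\ref{eq:N6}). Put
$\Sigma=\frac F2\,u(1+s)u$ and integrate out the hermitian field
$s=(2u_\mu u^\mu+\chi_+)/(2M_S^2)+\dots$ At $\cO(p^4)$ one finds
$L_5=4L_8=F^2/(4M_S^2)$. At $\cO(p^6)$ the kinetic term of $s$ does not contribute
to $Y$, by App.~\ref{app:res}. The remaining terms,
\begin{equation}
\frac{F^2}4\left\langle\tfrac12\,(s^2u_\mu u^\mu+su_\mu su^\mu)-M_S^2s^3
\right\rangle~,
\end{equation}
give $(X_{14},X_{17},X_{19})=(-\frac52,\frac12,-\frac12)\,L_5^2$. Thus $Y=2L_5^2$
and $Y'=0$. Eq.~(\ref{eq:N6}) with $L_{78}\to L_8$ then yields $\cN=8L_5-8L_5=0$
and $\cN'=0$, in agreement with the exact result.

\begin{thebibliography}{99}

\bibitem{early}
J.F. Donoghue, E. Golowich, B.R. Holstein and J. Trampeti\'c, Phys. Lett.
{\bf B179} (1986) 361;
A.J. Buras and J.-M. G\'erard, Phys. Lett. {\bf B192} (1987) 156;
H.-Y. Cheng, Phys. Lett. {\bf B201} (1988) 155;
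M. Lusignoli, Nucl. Phys. {\bf B325} (1989) 33.

\bibitem{emnp}
G. Ecker, G. M\"uller, H. Neufeld and A. Pich, Phys. Lett. {\bf B477} (2000) 88
[hep-ph/9912264].

\bibitem{gvwm}
S. Gardner and G. Valencia, Phys. Lett. {\bf B466} (1999) 355 [hep-ph/9909202];
C.E. Wolfe and K. Maltman, Phys. Rev. {\bf D63} (2001) 014008 [hep-ph/0007319].

\bibitem{cenp}
V. Cirigliano, G. Ecker, H. Neufeld and A. Pich, Eur. Phys. J. {\bf C33} (2004)
369 [hep-ph/0310351].

\bibitem{cgpr}
V. Cirigliano, H. Gisbert, A. Pich and A. Rodr\'{\i}guez-S\'anchez, JHEP {\bf 02}
(2020) 032 [arXiv:1911.01359]; summarized in arXiv:1912.04811.

\bibitem{bg}
A.J. Buras and J.-M. G\'erard, Eur. Phys. J. {\bf C80} (2020) 701
[arXiv:2005.08976].

\bibitem{cl}
N.H. Christ and E. Lundstrum, arXiv:2606.26336.

\bibitem{frezzotti}
R. Frezzotti et al., Phys. Rev. {\bf D104} (2021) 074513 [arXiv:2107.11895].

\bibitem{bonanno}
C. Bonanno et al., {\it Lattice determination of the QCD low-energy constant
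$\ell_7$}, arXiv:2512.09880.

\bibitem{gl84}
J. Gasser and H. Leutwyler, Ann. Phys. {\bf 158} (1984) 142.

\bibitem{largeN}
E. Witten, Nucl. Phys. {\bf B156} (1979) 269;
P. Di Vecchia and G. Veneziano, Nucl. Phys. {\bf B171} (1980) 253;
R. Kaiser and H. Leutwyler, Eur. Phys. J. {\bf C17} (2000) 623.

\bibitem{bernard}
C. Bernard, T. Draper, A. Soni, H.D. Politzer and M.B. Wise, Phys. Rev.
{\bf D32} (1985) 2343;
J. Kambor, J. Missimer and D. Wyler, Nucl. Phys. {\bf B346} (1990) 17.

\bibitem{gl85}
J. Gasser and H. Leutwyler, Nucl. Phys. {\bf B250} (1985) 465.

\bibitem{ghis}
J. Gasser, C. Haefeli, M.A. Ivanov and M. Schmid, Phys. Lett. {\bf B652} (2007) 21
[arXiv:0706.0955].

\bibitem{bce}
J. Bijnens, G. Colangelo and G. Ecker, JHEP {\bf 02} (1999) 020 [hep-ph/9902437].

\bibitem{kaiser}
R. Kaiser, Nucl. Phys. B (Proc. Suppl.) {\bf 174} (2007) 97.

\bibitem{flag}
S. Aoki et al. (Flavour Lattice Averaging Group), Eur. Phys. J. {\bf C80} (2020)
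113 [arXiv:1902.08191].

\bibitem{pdg}
S. Navas et al. (Particle Data Group), Phys. Rev. {\bf D110} (2024) 030001.

\bibitem{bbl}
G. Buchalla, A.J. Buras and M.E. Lautenbacher, Rev. Mod. Phys. {\bf 68} (1996)
1125.

\bibitem{fjr}
X. Feng, L. Jin and M.J. Riberdy, Phys. Rev. Lett. {\bf 128} (2022) 052003
[arXiv:2108.05311].

\bibitem{egpr}
G. Ecker, J. Gasser, A. Pich and E. de Rafael, Nucl. Phys. {\bf B321} (1989) 311.

\bibitem{rcht}
V. Cirigliano, G. Ecker, M. Eidem\"uller, R. Kaiser, A. Pich and J. Portol\'es,
Nucl. Phys. {\bf B753} (2006) 139 [hep-ph/0603205].

\bibitem{mls}
T. Morozumi, C.S. Lim and A.I. Sanda, Phys. Rev. Lett. {\bf 65} (1990) 404.

\end{thebibliography}

\end{document}
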